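\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[proposition]{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\git}{/\!\!/}
\newcommand{\menos}{\smallsetminus}

\title[Orbit spaces and their complexifications]{The intersection cohomology of an orbit space and of its complexification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a compact Lie group $G$ act smoothly on a manifold $M$. The orbit space $M/G$ has a complexification, the reduced cotangent bundle. For a real representation $W$ this is the affine variety $W_\C\git G_\C$.

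We prove that the two spaces have the same intersection cohomology, with integer coefficients and for every Goresky--MacPherson perversity of $M/G$. Once the orders of certain finite groups are inverted, the middle intersection cohomology of the complexification is the ordinary cohomology of the regular part of $M/G$. We also prove a decomposition theorem for the orbit map, whose summands come from the fixed point sets of tori.

It follows that the Donaldson--Thomas invariants of a symmetric quiver are the Betti numbers of a real manifold, and that cohomological integrality for an orthogonal representation holds in every characteristic outside an explicit finite set.
\end{abstract}

\maketitle

A free action of a compact Lie group $G$ on a manifold $M$ has a smooth orbit space $X=M/G$, and
\begin{equation}\label{free}
H^*(T^*X)=H^*(X)=H^*_G(M).
\end{equation}
For an arbitrary action $X$ is singular, and the role of $T^*X$ is played by the \emph{reduced cotangent bundle}
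$$
Y=\{\alpha\in T^*M \mid \alpha \text{ vanishes on the orbit through its base point}\}/G .
$$
We regard $Y$ as the complexification of $X$. Indeed, if $M=W$ is a real representation, then $Y$ is the complex affine variety $W_\C\git G_\C$.

The intersection cohomologies of $X$ and of $Y$ have been studied separately. On the real side, Royo Prieto and Saralegi-Aranguren \cite{RS} constructed, for $G=S^3$, a Gysin braid which assembles $H^*(M)$ from the groups $H^*_{\bar p}(X)$ and from an exotic term carried by $M^{S^1}$. These groups are the input of the braid, and they remain to be identified. On the complex side, the rational intersection cohomology of $W_\C\git G_\C$ is the main term of the cohomological integrality theorem of Donaldson--Thomas theory \cite{MR,BDIKP}.

In this paper we show that the two theories study the same groups, and we find what \eqref{free} becomes for an arbitrary action. Its first equality becomes
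\begin{equation}\label{main}
H^*_{\bar p'}(Y;k)\cong H^*_{\bar p}(X;k)
\qquad\text{and}\qquad
IH^*(Y;k)\cong H^*(U;k),
\end{equation}
where
\begin{itemize}
\item $k$ is any principal ideal domain, for instance $\Z$,
\item $\bar p$ is any Goresky--MacPherson perversity, and $\bar p'$ takes in codimension $2c$ the value that $\bar p$ takes in codimension $c$,
\item $IH^*$ is the intersection cohomology for the middle perversity,
\item $U\subset X$ is the open set of orbits of maximal dimension, and
\item the second formula requires the orders of the finite groups through which the isotropy groups of these orbits act on their slices to be invertible in $k$. This is automatic if $k=\Q$ or if the isotropy groups are connected
\end{itemize}
(see Theorems \ref{T1} and \ref{T2}). Both isomorphisms are restriction maps, and both hold at the level of sheaves.

The second equality of \eqref{free} becomes a decomposition theorem for the projection $\pi\colon EG\times_GM\to X$:
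\begin{equation}\label{dec}
R\pi_*k\;\cong\;\bigoplus_{A}\bigoplus_{l\ge 0}Rj_{A*}\mathcal L^l_A\,[-l-d_A],
\end{equation}
where
\begin{itemize}
\item the action has finitely many orbit types, and $k$ is a field whose characteristic avoids an explicit finite set of primes,
\item $A$ runs over the maximal tori of the isotropy groups, up to conjugacy,
\item $j_A\colon X_A\to X$ is the inclusion of the orbifold $X_A$ of almost free orbits of $N_G(A)/A$ in $M^A$,
\item $\mathcal L^l_A$ is an orbifold local system with fiber $H^l(BA;k)$, and
\item $d_A=\operatorname{codim}M^A-\dim G/N_G(A)$
\end{itemize}
(see Theorem \ref{T3}). If the generic isotropy group is finite, the term $A=1$ has cohomology $H^*(U;k)$.

Let us describe what these results give, and how they relate to earlier work.

\begin{itemize}
\item[$\bullet$] For a mobile action of $S^3$ and the top perversity of $M$, the group $H^*_{\bar t}(M/S^3)$ of \cite{RS} is $H^*(U;\R)$. So it is the middle intersection cohomology of $Y$. The other terms of \eqref{dec} are the equivariant counterpart of the exotic term (Remarks \ref{RemS3}).

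\item[$\bullet$] The group $IH^*(Y;k)$ is naturally a ring, being the cohomology of a space. For a symmetric quiver, this space is the manifold of simple self-adjoint representations up to unitary equivalence. Its Betti numbers are therefore the Donaldson--Thomas invariants (Corollary \ref{quiver}). Franzen and Reineke \cite{FR} had expressed these invariants by rational Chow rings. For circle quotients, the local case of the second formula in \eqref{main} can be read off from \cite{LT}. A real manifold with a similar role appears for some hypertoric varieties in \cite{CDHP}.

\item[$\bullet$] Together, \eqref{main} and \eqref{dec} give the cohomological integrality theorem for orthogonal representations of reductive groups (Theorem \ref{T4}). Over $\Q$ this theorem is known. It is due to Efimov \cite{Ef} and Meinhardt--Reineke \cite{MR} for quivers, and to Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u adurariu \cite{BDIKP} in general; see also Hennecart \cite{He}. There the intersection cohomology is identified by means of the decomposition theorem of \cite{BBD}, which fails in positive characteristic. Our proof is topological and applies in positive characteristic too. For example, the integral intersection cohomology of the moduli space of a symmetric quiver has no $\ell$-torsion when the prime $\ell$ exceeds every entry of the dimension vector, and this bound is sharp.

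\item[$\bullet$] The proof of \eqref{main} uses a real form of Braden's hyperbolic localization \cite{Bra}, as Kapranov and Schechtman \cite{KSch} do for hyperplane arrangements. Its main step, Proposition \ref{vanish}, plays the role that the vanishing cycles of a quadratic form play in \cite{BDIKP}. The proof of \eqref{dec} uses the filtration by the rank of the isotropy groups. The idea that this filtration yields short exact sequences in cohomology goes back to Duflot \cite{Du}. With real coefficients it was developed in \cite{AFP} for tori and in \cite{Fr} for connected groups. What we add is the splitting as complexes of sheaves, with explicit summands, for any compact group and in positive characteristic.
\end{itemize}

Throughout, $G$ is a compact Lie group, not necessarily connected, with maximal torus $T$. The manifold $M$ is smooth, second countable and without boundary, and $X$ is connected of dimension $n$. The identity component of a group $K$ is $K^\circ$. We use \cite{Bre} for transformation groups and \cite{KS} for sheaves.

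The first section describes the local structure of $X$ and $Y$. The next two prove the formulas \eqref{main}. The fourth section, which is independent of them, proves \eqref{dec}. The last one combines these results for linear actions.

\tableofcontents

\section{Intersection cohomology}

We write $q\colon Y\to X$ for the projection and $\iota\colon X\to Y$ for the zero section, by which we view $X$ as a closed subset of $Y$. Until the end of Section \ref{middle}, $k$ is a principal ideal domain.

\subsection{The reduced cotangent bundle}
For an orthogonal representation $W$ of a compact Lie group $K$, the two spaces are $X(W)=W/K$ and
$$
Y(W)=\{(x,y)\in W\times W\mid \langle \xi x,y\rangle=0\text{ for all }\xi\in\mathfrak k\}/K ,
$$
with $\iota[x]=[x,0]$ and $q[x,y]=[x]$. The elements of $\mathfrak k$ are skew-symmetric. Hence $\sigma[x,y]=[y,x]$ is an involution of $Y(W)$. It preserves orbit types, and so do the positive dilations of $x$ and of $y$. We put
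$$X'(W)=\sigma X(W)=q^{-1}(0).$$

Let $x\in M$, let $K=G_x$, and let $E$ be the \emph{slice} at $x$, that is, the normal space to the orbit. Write $E=\R^s\oplus W$ with $\R^s=E^K$. We call $(K,W)$ the \emph{slice type} of $x$. We have $\dim X(W)=n-s$.

The orbit of $x$ has a neighborhood $G\times_KE$. A covector at $[1,u]$ which vanishes on the orbit is determined by its restriction to $E$, and this restriction can be any covector vanishing on $\mathfrak ku$. So, for $O=(G\times_KE)/G$, we obtain a \emph{chart}
\begin{equation}\label{chart}
(q^{-1}(O),O)\cong (Y(E),X(E))=\bigl(\R^{2s}\times Y(W),\ \R^s\times X(W)\bigr),
\end{equation}
which preserves isotropy groups up to conjugacy.

\subsection{Filtered spaces}
The \emph{strata} of $X$ and of $Y$ are the connected components of the sets of points with a given orbit type.

\begin{lemma}\label{local}
Every point of $Y$ has a neighborhood which is homeomorphic, respecting strata, to $\R^{2s}\times Y(W)$ for a slice type $(K,W)$ of $M$. The point corresponds to the origin, and $s=n-\dim X(W)$.
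\end{lemma}

\begin{proof}
By \eqref{chart} we may assume that the point is $[0,y]\in Y(E)$. The involution $\sigma$ sends it to $[y,0]$. Now apply \eqref{chart} to the $G_x$-manifold $E$ at $y$. The slice of $E$ at $y$ is the slice of $M$ at $[1,y]$.
\end{proof}

The space $Y(W)$ is a cone. The stratum of the origin is $\R^{2s}\times\{0\}$, and the other strata of the chart have larger dimension. The principal points, those with $W=0$, are dense. Thus $Y$ is a filtered space of dimension $2n$ with strata of even codimension. It is in fact a stratified pseudomanifold \cite{SL}.

Let $X^{(c)}$ be the union of the strata of $X$ of codimension $c$, and $Y^{(c)}$ the union of the strata of $Y$ of codimension $2c$. We write $i_c$ for either inclusion. By \eqref{chart},
\begin{equation}\label{half}
X^{(c)}=X\cap Y^{(c)}\text{ is a locally flat submanifold of }Y^{(c)}\text{ of codimension }n-c.
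\end{equation}

\subsection{Deligne complexes}
A bounded below complex of sheaves of $k$-modules is called \emph{constructible} if its cohomology sheaves are locally constant on the strata. In a chart, such a complex $\mathcal F$ is the pullback of a constructible complex $\mathcal F'$ on the cone factor \cite[\S2.7]{KS}. The cohomology sheaves of $i_c^!\mathcal F$ are therefore locally constant. The stalk of this complex at the origin of the chart is the cohomology of $\mathcal F'$ with support in the vertex.

Let $\bar p\colon\{1,2,\dots\}\to\mathbb N$ be a function. On $X$, and on $Y$, there is a constructible complex $\mathcal P_{\bar p}$, unique up to canonical isomorphism, which is the constant sheaf $k$ on the principal part and satisfies
\begin{equation}\label{axioms}
i_c^*\mathcal P_{\bar p}\in D^{\le \bar p(c)},\qquad i_c^!\mathcal P_{\bar p}\in D^{\ge \bar p(c)+2}\qquad (c\ge1)
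\end{equation}
(see \cite{GM} and \cite[\S1.4]{BBD}). It is compatible with the charts and with $\sigma$. Its hypercohomology is denoted by $H^*_{\bar p}(X;k)$ on $X$ and by $H^*_{\bar p'}(Y;k)$ on $Y$, where $\bar p'(2c)=\bar p(c)$.

A \emph{Goresky--MacPherson perversity} is a function with $\bar p(1)=\bar p(2)=0$ and $\bar p(c)\le\bar p(c+1)\le \bar p(c)+1$. The function $\bar p(c)=c-1$ is not of this kind, but it defines the middle perversity of $Y$. We denote the corresponding complex on $Y$ by $\IC$, and its hypercohomology by $IH^*(Y;k)$. In both cases the groups attached to $Y$ are topological invariants \cite{GM}.

\begin{lemma}\label{contract}
If $\mathcal F$ is constructible on $Y$ and $O\subset X$ is open, then the restriction $R\Gamma(q^{-1}(O);\mathcal F)\to R\Gamma(O;\iota^*\mathcal F)$ is an isomorphism.
\end{lemma}

\begin{proof}
Choose an invariant metric. The sets $\{\|\alpha\|<\varepsilon(q\alpha)\}$, with $\varepsilon\colon O\to(0,\infty)$ continuous, form a fundamental system of neighborhoods of $O$ in $q^{-1}(O)$. Each of them meets every orbit of the dilations in a contractible set, and the cohomology sheaves of $\mathcal F$ are constant on these orbits. So each of them has the same cohomology as $q^{-1}(O)$ \cite[\S3.7]{KS}. We conclude by passing to the limit.
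\end{proof}

For the same reason, the cohomology of a constructible complex on the cone $X(W)$ or $Y(W)$ is its stalk at the vertex.

\section{Restriction to the orbit space}

The restriction of a Deligne complex from $Y$ to $X$ clearly satisfies the first condition of \eqref{axioms}. To obtain the second one, we express local cohomology in $X$ as local cohomology in $Y$.

\begin{lemma}\label{hyp}
For a constructible complex $\mathcal F$ on $Y(W)$ we have
$$R\Gamma_{\{0\}}(X(W);\iota^*\mathcal F)\cong R\Gamma_{X'(W)}(Y(W);\mathcal F).$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{contract} to $X(W)$ and to $X(W)\menos\{0\}$. Their preimages under $q$ are $Y(W)$ and $Y(W)\menos X'(W)$.
\end{proof}

\begin{proposition}\label{lef}
Let $a\colon\mathbb N\to\Z$ satisfy $a(c+1)\le a(c)+1$. If $\mathcal F$ is constructible on $Y$ and $i_c^!\mathcal F\in D^{\ge a(c)}$ for all $c\ge0$, then $i_c^!\iota^*\mathcal F\in D^{\ge a(c)}$ for all $c\geq0$.
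\end{proposition}

\begin{proof}
By \eqref{chart} we may assume $Y=Y(W)$, with $W^K=0$ and $\dim X(W)=c$, and work at the vertex. By Lemma \ref{hyp} we have to show that $R\Gamma_{X'(W)}(Y;\mathcal F)\in D^{\ge a(c)}$.

This complex is an iterated extension of the complexes $R\Gamma(S_b;\mathcal F_b)$, $0\le b\le c$, where $S_b=X'(W)\cap Y^{(b)}$ and $\mathcal F_b$ is the $!$-restriction of $\mathcal F$ to $S_b$. Applying $\sigma$ to \eqref{half}, we see that $S_b$ is a locally flat submanifold of $Y^{(b)}$ of codimension $c-b$. The complex $i_b^!\mathcal F$ lies in $D^{\ge a(b)}$ and has locally constant cohomology. So $\mathcal F_b\in D^{\ge a(b)+c-b}$. Finally, $a(b)+c-b\ge a(c)$.
\end{proof}

\begin{theorem}\label{T1}
For any smooth action of a compact Lie group, any principal ideal domain $k$ and any Goresky--MacPherson perversity $\bar p$, we have $\iota^*\mathcal P_{\bar p}(Y)\cong\mathcal P_{\bar p}(X)$. In particular, restriction gives an isomorphism
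$$H^*_{\bar p'}(Y;k)\cong H^*_{\bar p}(X;k).$$
\end{theorem}

\begin{proof}
The complex $\iota^*\mathcal P_{\bar p}(Y)$ is constant on the principal part and satisfies the first condition of \eqref{axioms}. We check the second one.

\smallskip
$\bullet$ \emph{Step 1: $c\ge2$.} Apply Proposition \ref{lef} with $a(0)=0$, $a(1)=1$ and $a(c)=\bar p(c)+2$ for $c\ge2$. The inequality $a(c+1)\le a(c)+1$ comes from $\bar p(2)=0$ and from the growth condition on $\bar p$.

\smallskip
$\bullet$ \emph{Step 2: $c=1$.} Here $K$ is transitive on the unit sphere of $W$. The two vectors of a point of $Y(W)$ are then collinear, so $Y(W)=\R^2/\pm1$ and $X(W)=[0,\infty)$. The complex $\mathcal P_{\bar p}$ on $Y(W)$ is the constant sheaf, and $R\Gamma_{\{0\}}([0,\infty);k)=0$.

\smallskip
The last assertion follows from Lemma \ref{contract}.
\end{proof}

\section{The middle perversity}\label{middle}

Let $j\colon U\to X$ be the inclusion of the set of orbits of maximal dimension. A point $x\in M$ lies over $U$ exactly when $G_x^\circ$ acts trivially on the slice. In that case $G_x$ acts on the slice through a finite group $\Gamma_x$. In this section we assume that
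\begin{equation}\label{H1}
|\Gamma_x|\text{ is invertible in }k\text{ for every $x$ lying over }U.
\end{equation}

\begin{lemma}\label{reg}
Let $x$ lie over $U$, let $E$ be its slice, and write the chart \eqref{chart} as $q^{-1}(O)=(E\times E)/\Gamma_x$.
\begin{itemize}
\item[(a)] On $q^{-1}(O)$, the complex $\IC$ is the constant sheaf $k$.
\item[(b)] On $O$, the complex $\iota^!\IC$ is a single sheaf in degree $n$. The support of any of its sections is open. A germ at $[x]$ is determined by its pullback to $H^n(E,E\menos\{0\};k)$ under the map $v\mapsto[0,v]$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{H1}, cohomology on a quotient by $\Gamma_x$, or by one of its subgroups, is the invariant part of the cohomology upstairs. So $i_c^!k$ is concentrated in degree $2c\ge c+1$, and the constant sheaf satisfies \eqref{axioms}. This gives (a).

In the same way, $\iota^!k$ is concentrated in degree $n$. Its sections are the $\Gamma_x$-invariant locally constant functions on open subsets of $E\times\{0\}$ with values in $H^n(E,E\menos\{0\};k)$. This gives (b).
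\end{proof}

For a slice type $(K,W)$ with $\dim X(W)=c$, we put
$$\Phi(W)=R\Gamma_{X'(W)}(Y(W);\IC).$$
Using $\sigma$, this is also $R\Gamma_{X(W)}(Y(W);\IC)$. Hence, by \eqref{chart} and Lemma \ref{hyp}, at a point of $X$ with this slice type we have
\begin{equation}\label{two}
(i_c^!\iota^*\IC)_{[x]}\cong\Phi(W),\qquad (\iota^!\IC)_{[x]}\cong\Phi(W)[c-n].
\end{equation}

\begin{lemma}\label{devissage}
If $\Phi$ vanishes on the slice types of all points of $X\menos U$, then $\iota^*\IC\cong Rj_*k$.
\end{lemma}

\begin{proof}
We have $j^*\iota^*\IC=k$ by Lemma \ref{reg}. The fiber of the adjunction map $\iota^*\IC\to Rj_*k$ is the local cohomology of $\iota^*\IC$ along $X\menos U$. This set is a union of strata, and the $!$-restriction to each of them vanishes by \eqref{two}.
\end{proof}

\begin{proposition}\label{vanish}
If $(K,W)$ is the slice type of a point of $X\menos U$, then $\Phi(W)=0$.
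\end{proposition}

\begin{proof}
We use induction on $c=\dim X(W)$. In this proof $X$, $X'$, $Y$ and $U$ refer to the $K$-manifold $W$. Since $K^\circ$ acts nontrivially, the orbits of $U$ have positive dimension, $0\notin U$, and $X\menos\{0\}$ is connected.

The slice types of the nonzero points of $W$ occur in $M$ and have smaller $c$. So Lemma \ref{reg} applies to the points of $U$, and the induction hypothesis applies to the other nonzero points.

\smallskip
$\bullet$ \emph{Step 1: degrees $\le c$.} By \eqref{two} and Lemma \ref{reg}, the restriction of $\iota^!\IC$ to $X\menos\{0\}$ is a single sheaf $\mathcal O$ in degree $c$. Its stalks outside $U$ are zero, and its sections have open supports. Supports are always closed, so a global section which vanishes at one point is zero.

Identifying $X'$ with $X$ by $\sigma$, we have the exact sequence
$$H^i_{\{0\}}(Y;\IC)\to H^i\Phi(W)\to H^{i-c}(X\menos\{0\};\mathcal O).$$
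The first term vanishes for $i\le c$, by \eqref{axioms}. Therefore $H^i\Phi(W)=0$ for $i<c$, and
\begin{equation}\label{inj}
H^c\Phi(W)\to\mathcal O_{[y]}\text{ is injective for every }y\ne0 .
\end{equation}

\smallskip
$\bullet$ \emph{Step 2: degrees $\ge c$.} We also have the exact sequence
$$H^{i-1}(Y\menos X';\IC)\xrightarrow{\ \partial\ } H^i\Phi(W)\to H^i(Y;\IC).$$
The last term is the stalk at the vertex, which vanishes for $i\ge c$. The first term is $H^{i-1}(U;k)$, by Lemma \ref{contract} and by Lemma \ref{devissage} applied to $W\menos\{0\}$. Now $U$ is the product of a line with an open subset of the orbit space of the unit sphere, which has dimension $c-1$. So $H^i\Phi(W)=0$ for $i>c$, and $\partial$ is onto $H^c\Phi(W)$.

\smallskip
$\bullet$ \emph{Step 3: the case $U\ne X\menos\{0\}$.} Some stalk of $\mathcal O$ is zero, so $H^c\Phi(W)=0$ by \eqref{inj}.

\smallskip
$\bullet$ \emph{Final step: the case $U=X\menos\{0\}$.} The complex $\IC$ is constant on $Y\menos X'$, by Lemma \ref{reg}, and hence also on $\sigma(Y\menos X')$. So it is the constant sheaf on $Y\menos\{0\}$. Fix $y\ne0$, and let $E=(\mathfrak ky)^\perp\subset W$ be its slice, of dimension $c$. Consider the map
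$$f\colon (E,E\menos\{0\})\to(Y\menos\{0\},Y\menos X'),\qquad f(x)=[x,y].$$
The composite $\sigma f$ is the map of Lemma \ref{reg}(b) at the point $y$. By \eqref{inj}, the pullback $f^*\colon H^c\Phi(W)\to H^c(E,E\menos\{0\};k)$ is therefore injective.

By Step 2 and Lemma \ref{contract}, any element of $H^c\Phi(W)$ has the form $\partial q^*\alpha$ with $\alpha\in H^{c-1}(X\menos\{0\};k)$. Its pullback is $\partial(qf)^*\alpha$, and the map $qf$ on $E\menos\{0\}$ factors as
$$E\menos\{0\}\hookrightarrow W\menos\{0\}\to X\menos\{0\}.$$
The orbit of $y$ has positive dimension, so $E$ is a proper subspace of $W$, and the inclusion is null-homotopic. Thus $(qf)^*\alpha$ comes from a point and is killed by $\partial$. We conclude that $H^c\Phi(W)=0$.
\end{proof}

\begin{theorem}\label{T2}
For any smooth action of a compact Lie group and any principal ideal domain $k$ satisfying \eqref{H1}, we have $\iota^*\IC\cong Rj_*k$. In particular, restriction to $U\subset Y$ gives an isomorphism
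$$IH^*(Y;k)\cong H^*(U;k).$$
\end{theorem}

\begin{proof}
Combine Proposition \ref{vanish} with Lemmas \ref{devissage} and \ref{contract}.
\end{proof}

\section{Decomposition of the orbit map}

In this section the action has finitely many orbit types, and $k$ is a field such that
\begin{equation}\label{H2}
|N_G(T)/T|\text{ and all the numbers }|\pi_0(G_x)|,\ x\in M,\text{ are invertible in }k.
\end{equation}
Cohomology has coefficients in $k$. We work in the equivariant derived category of \cite{BL}, and we write $R\pi_*$ for the direct image from there to the orbit space. The ring $H^*(BG)$ acts on every equivariant complex, and this action commutes with all morphisms.

\subsection{Isotropy tori}
Let $\mathcal A$ be a set of representatives of the conjugacy classes of maximal tori of isotropy groups. It is finite. For $A\in\mathcal A$ we put $N=N_G(A)$ and
$$M_A=\{x\in M^A\mid A\text{ is a maximal torus of }G_x\},\qquad X_A=M_A/N .$$
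The set $M_A$ is the open subset of the manifold $M^A$ on which $N/A$ has finite isotropy groups. So $X_A$ is an orbifold. Since the maximal tori of $G_x$ are conjugate, the natural maps $j_A\colon X_A\to X$ are injective, and their images partition $X$.

We define the locally constant function $d_A=\operatorname{codim}M^A-\dim G/N$ on $M_A$. Let $o_A$ be the $N$-equivariant orientation sheaf of the sum of the normal bundle of $M_A$ and $\mathfrak g/\mathfrak n$. A generic element of the Lie algebra of $A$ acts invertibly on this sum and gives it a complex structure. Hence $d_A$ is even, and $o_A$ is trivial as an $N^\circ$-equivariant sheaf.

Finally, $\mathcal L_A^l$ is the sheaf on $X_A$ whose sections are the $N$-invariant sections of the local system $o_A\otimes H^l(BA)$ on $M_A$.

We use the following classical fact. If $S$ is a maximal torus of a compact Lie group $K$ and $|N_K(S)/S|$ is invertible in $k$, then $K/N_K(S)$ is $k$-acyclic and $H^*(BK)=H^*(BS)^{N_K(S)}$.

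\begin{lemma}\label{groups}
For $x\in M_A$, the orders of $\pi_0(N)$ and of $N_x/A$ are invertible in $k$. The restriction $H^*(BN^\circ)\to H^*(BA)$ is surjective.
\end{lemma}

\begin{proof}
We may assume $A\subset T$. Then $T$ is a maximal torus of $N$, so the subgroup $N_N(T)/T$ of $N_G(T)/T$ maps onto $\pi_0(N)$.

The Weyl group of $G_x^\circ$ acts faithfully on $A$. It is therefore a subgroup of $N/Z_G(A)$, which is a quotient of $\pi_0(N)$. The group $N_x/A$ is an extension of $\pi_0(G_x)$ by this Weyl group. This proves the first assertion.

The map $H^*(BT)\to H^*(BA)$ is onto, because $A$ is a direct factor of $T$. The Weyl group of $N^\circ$ fixes $A$ pointwise, and averaging over it gives the second assertion.
\end{proof}

\subsection{The rank filtration}
The set $M_{\le r}=\{x\mid \operatorname{rank}G_x\le r\}$ is open in $M$. If $\dim A=r$, then $M_A=M^A\cap M_{\le r}$ is closed in $M_{\le r}$. The complement of $M_{\le r-1}$ in $M_{\le r}$ is the disjoint union of the closed sets $G\cdot M_A$ with $\dim A=r$. These sets are singular in general. We replace them by twisted products, following Baird \cite{Ba}.

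\begin{proposition}\label{piece}
Let $\dim A=r$, and let $i\colon G\cdot M_A\to M_{\le r}$ be the inclusion. On $X_A$ we have
$$R\pi_*i^!k\cong\bigoplus_{l\ge0}\mathcal L^l_A[-l-d_A].$$
A class $y\in H^*(BG)$ acts on the cohomology sheaves as multiplication by its restriction $y|_A\in H^*(BA)$.
\end{proposition}

\begin{proof}
We proceed in three steps.

\smallskip
$\bullet$ \emph{Step 1: reduction to $N$.} The map $\varphi\colon G\times_NM_A\to G\cdot M_A$ is proper and surjective. It identifies $X_A$ with $(G\cdot M_A)/G$. Its fiber over $x\in M_A$ is the set $G_x/N_x$ of maximal tori of $G_x$, which is $k$-acyclic by Lemma \ref{groups}. Thus $k\to R\varphi_*k$ is an isomorphism. By Verdier duality, so is the counit $R\varphi_*\varphi^!i^!k\to i^!k$. This is a morphism of equivariant complexes.

The map $i\varphi$ is a map between manifolds whose dimensions differ by $d_A$. So $(i\varphi)^!k$ is the relative orientation sheaf in degree $d_A$, and this sheaf is induced from $o_A$. We obtain
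$$R\pi_*i^!k\cong\mathcal K[-d_A],\qquad \mathcal K=R\varpi_*o_A,$$
where $\varpi\colon EG\times_NM_A\to X_A$ is the projection.

\smallskip
$\bullet$ \emph{Step 2: the cohomology sheaves of $\mathcal K$.} Restriction from $N$ to $A$ defines a morphism $\mathcal H^l\mathcal K\to\mathcal L^l_A$, compatible with the action of $H^*(BG)$. On the stalks at $[x]$ it is the map
$$H^l(BN_x;o_{A,x})\to (o_{A,x}\otimes H^l(BA))^{N_x/A}.$$
This is an isomorphism by Lemma \ref{groups}.

\smallskip
$\bullet$ \emph{Final step: $\mathcal K$ splits.} Let $\widetilde{\mathcal K}$ be the analogous complex on $M_A/N^\circ$, formed with the group $N^\circ$. Here $o_A$ is trivial and $A$ is central, so every stalk of $\widetilde{\mathcal K}$ is $H^*(BA)$. By Lemma \ref{groups}, a basis of $H^*(BA)$ lifts to $H^*(BN^\circ)$. These classes define an isomorphism from a sum of shifted constant sheaves to $\widetilde{\mathcal K}$.

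Let $g\colon M_A/N^\circ\to X_A$ be the quotient by $\pi_0(N)$. The functor $g_*$ is exact, and the transfer makes $\mathcal K$ a direct summand of $g_*\widetilde{\mathcal K}$. The composites
$$\mathcal H^l\mathcal K[-l]\to\mathcal H^l(g_*\widetilde{\mathcal K})[-l]\to g_*\widetilde{\mathcal K}\to\mathcal K$$
induce the identity on $\mathcal H^l$. Their sum is the required isomorphism.
\end{proof}

\begin{theorem}\label{T3}
Consider a smooth action of a compact Lie group with finitely many orbit types, and a field $k$ satisfying \eqref{H2}. Then
$$R\pi_*k\cong\bigoplus_{A\in\mathcal A}\bigoplus_{l\ge0}Rj_{A*}\mathcal L_A^l[-l-d_A].$$
In particular,
$$H^*_G(M)\cong\bigoplus_{A\in\mathcal A}\bigoplus_{l\ge 0}H^{*-l-d_A}(X_A;\mathcal L^l_A).$$
If some isotropy group is finite, the projection onto the term $A=1$ is the restriction $H_G^*(M)\to H^*(U)$, which is therefore surjective.
\end{theorem}

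\begin{proof}
Let $\mathcal E_r$ be the restriction of $R\pi_*k$ to $M_{\le r}/G$, and let $u$ be the inclusion of $M_{\le r-1}/G$ in $M_{\le r}/G$. We have a distinguished triangle
$$\mathcal C\to\mathcal E_r\to Ru_*\mathcal E_{r-1}\xrightarrow{\ \delta\ }\mathcal C[1],$$
where $\mathcal C$ is the sum of the complexes of Proposition \ref{piece} over the $A\in\mathcal A$ of dimension $r$. It suffices to prove that $\delta=0$. Indeed, we then get $\mathcal E_r\cong\mathcal C\oplus Ru_*\mathcal E_{r-1}$, and the theorem follows by induction on $r$. We may assume that $M_{\le r-1}$ and $M_{\le r}\menos M_{\le r-1}$ are not empty.

\smallskip
$\bullet$ \emph{Step 1: choice of a class.} The kernel $\mathfrak p_A$ of $H^*(BG)\to H^*(BA)$ is a homogeneous prime ideal. Since $H^*(BA)$ is a finite module over $H^*(BG)$, the quotient by $\mathfrak p_A$ has Krull dimension $\dim A$. So the intersection of the $\mathfrak p_B$, for $B\in\mathcal A$ with $\dim B<r$, lies in no $\mathfrak p_A$ with $\dim A=r$. By graded prime avoidance, there is a homogeneous $y\in H^*(BG)$ such that
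$$y|_B=0\ \text{ if }\dim B<r,\qquad y|_A\ne0\ \text{ if }\dim A=r\qquad(A,B\in\mathcal A).$$

\smallskip
$\bullet$ \emph{Step 2: a power of $y$ kills $Ru_*\mathcal E_{r-1}$.} If $x\in M_B$ and $\dim B<r$, then $H^*(BG_x)$ injects into $H^*(BB)$. So $y$ vanishes in the equivariant cohomology of a tube around the orbit of $x$. The space $M_{\le r-1}/G$ has covering dimension $n$. Hence $M_{\le r-1}$ is covered by $n+1$ invariant open sets, each a disjoint union of invariant open subsets of such tubes. It follows that $y^{n+1}=0$ in $H^*_G(M_{\le r-1})$.

We replace $y$ by $y^{n+1}$. Then $y$ acts by zero on the equivariant constant sheaf of $M_{\le r-1}$, and therefore on $Ru_*\mathcal E_{r-1}$.

\smallskip
$\bullet$ \emph{Step 3: $y$ is a split monomorphism on $\mathcal C$.} For $\dim A=r$, multiplication by $y|_A$ on the polynomial ring $H^*(BA)$ is injective and commutes with $\pi_0(N)$. By Maschke's theorem it has an equivariant graded left inverse. This gives a left inverse of $y$ on the sheaves $\mathcal L_A^l$. By Proposition \ref{piece}, that left inverse is induced by a morphism $\rho\colon\mathcal C[\deg y]\to\mathcal C$. The composite $\rho\circ y$ is the identity on cohomology sheaves, so it is an isomorphism.

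\smallskip
$\bullet$ \emph{Final step.} The morphism $\delta$ comes from an equivariant morphism, so it commutes with $y$. By Step 2, $y\circ\delta=\delta\circ y=0$. By Step 3, $\delta=0$.
\end{proof}

\begin{remarks}\label{RemS3}
$(a)$ The complex $Rj_{A*}\mathcal L^l_A$ is a Deligne complex of the closure of $X_A$ in which no truncation takes place. For a mobile action of $S^3$, the top perversity of $M$ is of this kind. Indeed, the link in $M/S^3$ of a singular stratum $S$ has dimension at most $\operatorname{codim}_MS-2$. This is why the group $H^*_{\bar t}(M/S^3)$ of \cite{RS} equals $H^*(U;\R)$.

\smallskip
$(b)$ Consider a mobile action of $S^3$ with finitely many orbit types. Let $F_\nu$ be the part of $M^{S^1}$ of codimension $2\nu$. On $F_\nu$ we have $d_{S^1}=2\nu-2$. The generator of $\pi_0(N)=\Z_2$ acts by $(-1)^{\nu+1}$ on the complex orientation of $o_{S^1}$, and by $-1$ on $H^2(BS^1)$. With real coefficients, Theorem \ref{T3} reads
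$$H^*_{S^3}(M)\cong H^*_{\bar t}(M/S^3)\oplus\bigoplus_\nu\ \bigoplus_{l\ge\nu-1}H^{*-2l}(F_\nu)^{(-1)^l},$$
where the exponent indicates an eigenspace of $\Z_2$. If $S^3$ has no fixed points, the terms with $l=\nu-1$ form the exotic term of the Gysin braid for the perversity $\bar t$.
\end{remarks}

\section{Linear actions}

Let $W$ be an orthogonal representation of $G$, and put $V=W_\C$. Every representation of a complex reductive group which preserves a nondegenerate quadratic form arises in this way.

For the Hermitian product of $V$ and $\xi\in\mathfrak g$, the number $\langle\xi(x+iy),x+iy\rangle$ equals $\pm2i\langle\xi x,y\rangle$. So $Y(W)$ is the quotient by $G$ of the Kempf--Ness set of $V$. The natural map $Y(W)\to V\git G_\C$ is therefore a homeomorphism \cite{Sch}, and Theorems \ref{T1} and \ref{T2} compute the intersection cohomology of $V\git G_\C$.

For $A\in\mathcal A$, let $\varepsilon_A$ be the character by which $\pi_0(N)$ acts on the orientations of $W/W^A\oplus\mathfrak g/\mathfrak n$.

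\begin{theorem}\label{T4}
Let $k$ be a field satisfying \eqref{H2} for $M=W$. Then
$$H^*(BG;k)\cong\bigoplus_{A\in\mathcal A}\Bigl(IH^*(V^A\git N^\circ_\C;k)\otimes H^*(BA;k)\otimes\varepsilon_A\Bigr)^{\pi_0(N)}[-d_A].$$
Suppose moreover that some isotropy group is finite. Then $IH^*(V\git G_\C;k)$ is a quotient ring of $H^*(BG;k)$. If $k$ has characteristic $\ell>0$, then $IH^*(V\git G_\C;\Z)\otimes\Z_{(\ell)}$ is free and concentrated in even degrees. The same holds for every stalk of the integral intersection complex.
\end{theorem}

\begin{proof}
The set $W_A$ is the union of the orbits of maximal dimension of $N^\circ$ in $W^A$. Condition \eqref{H1} holds for this action by Lemma \ref{groups}. Theorem \ref{T2} gives
$$IH^*(V^A\git N_\C^\circ;k)\cong H^*(W_A/N^\circ;k).$$
This is a restriction map, so it commutes with $\pi_0(N)$. On the other hand, $H^*(X_A;\mathcal L^l_A)$ is the $\pi_0(N)$-invariant part of $H^*(W_A/N^\circ;k)\otimes H^l(BA;k)\otimes\varepsilon_A$. The formula now follows from Theorem \ref{T3}.

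Suppose that some isotropy group is finite. By Theorem \ref{T3}, the ring homomorphism $H^*(BG;k)\to H^*(U;k)$ is onto. In particular, $H^*(U;k)$ lies in even degrees. The space $U$ is semialgebraic, so its integral cohomology is finitely generated. In characteristic $\ell$, the universal coefficient theorem then shows that $H^*(U;\Z_{(\ell)})$ is free and even. We conclude by Theorem \ref{T2}, applied to $k$ and to $\Z_{(\ell)}$.

By Lemma \ref{local}, a stalk of $\IC$ is $IH^*(Y(W'))$ for a slice type $(K,W')$ of $W$. This representation again has a finite isotropy group, and it satisfies \eqref{H2} by Lemma \ref{groups}. So the same argument applies to it.
\end{proof}

Let $Q$ be a \emph{symmetric quiver}: for any two vertices there are as many arrows from the first to the second as from the second to the first. Pair each arrow between distinct vertices with an opposite one, and each loop with itself. A representation of $Q$ on the Hermitian spaces $\C^{e_i}$ is \emph{self-adjoint} if paired arrows act by adjoint maps.

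Let $U_e$ be the space of simple self-adjoint representations of dimension vector $e=(e_i)$, up to unitary equivalence. Let $\mathcal M_e$ be the moduli space of semisimple complex representations of dimension vector $e$.

\begin{corollary}\label{quiver}
If $Q$ has a simple representation of dimension vector $e$, then $U_e$ is a manifold and
$$IH^*(\mathcal M_e;\Z)\cong H^*(U_e;\Z).$$
These groups have no $\ell$-torsion for any prime $\ell>\max e_i$.
\end{corollary}

\begin{proof}
Take $G=\bigl(\prod\mathrm U(e_i)\bigr)/\mathrm U(1)$, and let $W$ be the space of self-adjoint representations. Then $V$ is the space of all representations, and $V\git G_\C=\mathcal M_e$.

The isotropy group of $x\in W$ is the unitary group of the $*$-algebra $\operatorname{End}(x)$, modulo scalars. It is connected, and it is trivial exactly when $x$ is simple. The simple representations form a nonempty Zariski open subset of $V$, which must meet $W$. So $U=U_e$ is a manifold, and \eqref{H1} holds for $\Z$. Finally, $|N_G(T)/T|=\prod e_i!$. We apply Theorems \ref{T2} and \ref{T4}.
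\end{proof}

By \cite{MR}, the intersection Betti numbers of $\mathcal M_e$ are the coefficients of the refined Donaldson--Thomas invariant of $(Q,e)$. These coefficients are thus the ordinary Betti numbers of $U_e$, whether or not $e$ is divisible.

\begin{remarks}
$(a)$ \emph{The bound on $\ell$ is sharp.} Let $Q$ have one vertex and $m$ loops. Then $U_e$ is the manifold of irreducible $m$-tuples of Hermitian $e\times e$ matrices, up to conjugation. The reducible tuples have codimension $2(m-1)(e-1)$. If $(m-1)(e-1)\ge3$, the map $U_e\to B\mathrm{PU}(e)$ is therefore $4$-connected, and
$$IH^3(\mathcal M_e;\Z)=H^3(B\mathrm{PU}(e);\Z)=\Z/e .$$
Taking $e=\ell$ shows that the bound of Corollary \ref{quiver} cannot be lowered.

\smallskip
$(b)$ \emph{A complete integral calculation.} Let $\mathrm{SO}(3)$ act on $W=(\R^3)^3$. The variety $V\git G_\C$ is the hypersurface $z^2=\det S$, where $S$ is a symmetric $3\times3$ matrix. The space $X$ is the double of the cone of positive semidefinite matrices, so it is the cone on $S^5$. The complement of $U$ is the cone on the set $\mathbb{RP}^2$ of matrices of rank one. By Theorem \ref{T2} and Alexander duality, the integral intersection cohomology of the hypersurface is $\Z$ in degree $0$, $\Z/2$ in degree $3$, and zero otherwise.

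\smallskip
$(c)$ \emph{A nonlinear example.} Let $\mathrm U(e)$ act by conjugation on $M=\mathrm U(e)^m$, with $m\ge2$. Polar decomposition and K\"ahler reduction \cite{HL} identify $Y$ with the character variety $\mathrm{GL}_e(\C)^m\git\mathrm{GL}_e(\C)$ of the free group of rank $m$. The isotropy groups are connected. By Theorem \ref{T2}, the integral intersection cohomology of this variety is the cohomology of the manifold of classes of irreducible unitary representations.

\smallskip
$(d)$ \emph{The hypotheses are needed.} For $\pm1$ acting on $\R^3$, the space $U=X$ is contractible, whereas $IH^2(\C^3/\pm1;\Z)=H^2(\mathbb{RP}^5;\Z)=\Z/2$. So \eqref{H1} cannot be omitted from Theorem \ref{T2}.

For $S^1$ acting on $\C^m$ by scalars, with $m\geq2$, the vertex of $X$ has codimension $c=2m-1$. Its link in $X$ is $\mathbb{CP}^{m-1}$. Its link in $Y$ is $S^{2m-1}\times_{S^1}S^{2m-1}$, which has a nonzero class in degree $c$. So the comparison of $X$ with $Y$ fails for every perversity above the middle one.
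\end{remarks}

\end{document}
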